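\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\eps}{\varepsilon}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\numberwithin{equation}{section}

\title[Class sums and nice Fitting orders]
{Class sums and an elementary criterion\\ for nice Fitting orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Johnston and Nickel proved that the $p$-adic group ring of a finite group $G$,
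or the Iwasawa algebra of an extension $G$ of $\Z_{p}$ by a finite group, is a
`nice' Fitting order precisely when the commutator subgroup of $G$ has order
prime to $p$. Equivalently, the ring is a direct sum of matrix rings over
commutative rings, or its generalised adjoint matrices have no denominators.
Their proof depends on the work of DeMeyer and Janusz on Azumaya group rings
and on that of Auslander and Goldman on Brauer groups. We give a short proof of
the full result that needs neither and that treats both kinds of group at once.
It rests on one identity for a power of a class sum, which is obtained by
counting.
\end{abstract}

\maketitle

\section{Introduction}

Over a commutative ring, the determinant of a square matrix annihilates its
cokernel, because the adjoint matrix has entries in the same ring. This is the
reason why Fitting ideals supply annihilators. A.\ Nickel \cite{Ni10} extended
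Fitting ideals to a class of noncommutative orders by using reduced norms in
place of determinants. In the terminology of H.\ Johnston and A.\ Nickel
\cite{JN13}, a \emph{Fitting domain} is a commutative noetherian local domain
that is complete and integrally closed, and a \emph{Fitting order} is an order
over such a domain in a finite dimensional separable algebra. A square matrix
$H$ over a Fitting order $\Lambda$ still has an adjoint $H^{\ast}$ (see
\S\ref{subsec:adjoints}), but its entries need not lie in $\Lambda$.
Annihilators are therefore obtained only after multiplying by the ideal
\[
\mathcal{H}(\Lambda) := \{ x \in \zeta(\Lambda) \mid
xH^{\ast} \in M_{b \times b}(\Lambda)
\text{ for all } b \geq 1,\ H \in M_{b \times b}(\Lambda) \}
\]
of the centre $\zeta(\Lambda)$.

Johnston and Nickel call a Fitting order \emph{nice} if it is a direct sum of
rings each of which is a maximal order or a matrix ring over a commutative
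ring. The central structural result of their article determines when the group
rings that occur in arithmetic have this property
\cite[Propositions 4.8 and 4.12]{JN13}.

\begin{theorem}[Johnston--Nickel]\label{thm:main}
Let $\mathfrak{o}$ be a Fitting domain of residue characteristic $p>0$.
Assume one of the following.
\begin{itemize}
\item[(a)] $G$ is a finite group, $|G| \neq 0$ in $\mathfrak{o}$, and
$\Lambda = \mathfrak{o}[G]$.
\item[(b)] $G$ is a profinite group with a finite normal subgroup $\Delta$ such
that $G/\Delta \simeq \Z_{p}$, the ring $\mathfrak{o}$ has characteristic zero,
and $\Lambda = \mathfrak{o}[[G]]$.
\end{itemize}
Then $\Lambda$ is a Fitting order and the commutator subgroup $G'$ is finite.
Moreover, the following are equivalent:
\begin{enumerate}
\item $p \nmid |G'|$;
\item $\Lambda$ is a direct sum of matrix rings over commutative rings;
\item $\Lambda$ is nice;
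\item $\mathcal{H}(\Lambda) = \zeta(\Lambda)$.
\end{enumerate}
In case \textup{(a)} they are also equivalent to:
\begin{enumerate}
\setcounter{enumi}{4}
\item $G = N \rtimes P$, where $p \nmid |N|$ and $P$ is an abelian $p$-group.
\end{enumerate}
\end{theorem}

All the difficulty lies in the implication (i) $\Rightarrow$ (ii). For finite
groups, both \cite{JN13} and the survey \cite{Ni20} quote it from
F.\ R.\ DeMeyer and G.\ J.\ Janusz \cite[Corollary, p.\ 390]{DJ83}, where it
accompanies their classification of the group rings that are Azumaya algebras.
For Iwasawa algebras, the proof in \cite{JN13} applies that classification over
the residue field. It then uses two results of M.\ Auslander and O.\ Goldman
\cite[Theorem 4.7 and Corollary 6.2]{AG60}, one to lift separability and one to
compare Brauer groups, and finally the triviality of the Brauer class of an
Azumaya group algebra in characteristic $p$. The later treatment in \cite{JN20}
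also passes through Azumaya algebras and \cite{AG60}. For finite groups and
sufficiently large residue fields, one can alternatively use Clifford theory or
L.\ Puig's structure theorem for nilpotent blocks \cite{Pu88}.

The proof given here uses no Azumaya algebras, Brauer groups or characters, and
the residue field is never enlarged. Its ingredients are Maschke's theorem,
Wedderburn's theorems on semisimple rings and finite skewfields, Nakayama's
lemma, and the lifting of idempotents. The idea is as follows. Let
$G = N \rtimes P$ be as in (v) and let $g \in P$. Modulo a maximal ideal of the
centre of $\Z_{p}[G]$, the class sum of $g$ becomes a scalar. If this scalar is
non-zero, then $g$ falls into the subalgebra spanned by $N$. If it is zero,
then counting produces a central element $a$ of that subalgebra with
$a - gag^{-1} = 1$. Either fact allows one to remove $g$ from an element of the
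radical, and so the radical vanishes.

The article is arranged as follows. In \S\ref{sec:class-sums} we carry out the
argument just described; this is the new part of the proof. In
\S\ref{sec:matrix-rings} we prove a standard lifting lemma. In \S\ref{sec:nice}
we combine the two. Since class sums are already central in $\Lambda$, no
further lifting is needed for Iwasawa algebras. The other implications of
Theorem \ref{thm:main} have short proofs in \cite{JN13}, which we include for
completeness. The conductor bounds of \cite[\S 6]{JN13} for orders that are not
nice are a separate matter and are not discussed.

\subsection*{Notation and conventions}
Rings are unital, and direct sums of rings are finite. The centre of a ring $R$
is $\zeta(R)$. A \emph{class sum} is the sum of the elements of a finite
conjugacy class. For finite $G$ we read $\mathfrak{o}[[G]]$ as
$\mathfrak{o}[G]$. Results of \cite{JN13} are numbered as in the preprint
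version dated 23rd January 2013.

\section{Class sums in characteristic $p$}\label{sec:class-sums}

\subsection{The group-theoretic condition}

\begin{lemma}\label{lem:group}
A finite group $G$ satisfies $p \nmid |G'|$ if and only if $G = N \rtimes P$
with $p \nmid |N|$ and $P$ an abelian $p$-group.
\end{lemma}

\begin{proof}
If $p \nmid |G'|$, let $N$ be the preimage of the prime-to-$p$ part of $G/G'$.
Then $p \nmid |N|$ and $G/N$ is an abelian $p$-group, onto which any Sylow
$p$-subgroup $P$ maps isomorphically. Conversely, if $G/N$ is abelian then
$G' \subset N$.
\end{proof}

For the rest of this section we fix such a group $G = N \rtimes P$ and put
$q := |P|$.

\subsection{A power of a class sum}

\begin{lemma}\label{lem:identity}
Let $g \in P$, let $X$ be its conjugacy class in $G$, and let $C \in \F_{p}[G]$
be the sum of $X$. Then $X \subset Ng$ and $p \nmid |X|$, and there exists
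$a \in \zeta(\F_{p}[N])$ such that
\begin{equation}\label{eqn:identity}
a - gag^{-1} = 1 - |X|^{-1} C^{q}.
\end{equation}
\end{lemma}

\begin{remark}
The rotation of tuples used below is the device behind R.\ Brauer's lemma that
$p$th powers are additive modulo commutators \cite{Br56} and J.\ H.\ McKay's
proof of Cauchy's theorem \cite{Mc59}.
\end{remark}

\begin{proof}[Proof of Lemma \ref{lem:identity}]
We have $X \subset Ng$ because $G/N$ is abelian, and $p \nmid |X|$ because $P$
centralises $g$. Consider the $\F_{p}$-vector space
\[
V := \{ a - gag^{-1} \mid a \in \zeta(\F_{p}[N]) \}.
\]
We must show that $C^{q} \equiv |X| \bmod V$. Let
\[
E : \F_{p}[N] \longrightarrow \zeta(\F_{p}[N]), \qquad
E(y) := |N|^{-1} \sum_{n \in N} nyn^{-1}.
\]
For $x \in Ng$ and $y \in N$ we have
\begin{equation}\label{eqn:conjugation}
E(xyx^{-1}) = E(gyg^{-1}) = gE(y)g^{-1} \equiv E(y) \bmod V.
\end{equation}
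A product of $q$ elements of $X$ lies in $Ng^{q} = N$, and $C^{q}$ is central.
Hence
\[
C^{q} = E(C^{q}) = \sum_{x_{1}, \ldots, x_{q} \in X} E(x_{1} \cdots x_{q}).
\]
Since $x_{1} \cdots x_{q} = x_{1}(x_{2} \cdots x_{q}x_{1})x_{1}^{-1}$, it
follows from \eqref{eqn:conjugation} that the summand is unchanged modulo $V$
when the tuple $(x_{1}, \ldots, x_{q})$ is rotated. As $q$ is a power of $p$,
the orbit of a non-constant tuple under rotation has size divisible by $p$, and
so contributes $0$ modulo $V$. Each of the $|X|$ constant tuples
$(x, \ldots, x)$ contributes $E(x^{q}) = E(1) = 1$.
\end{proof}

\begin{example}
Take $p=3$ and $G = A_{4}$, so that $N = \{1, v_{1}, v_{2}, v_{3}\}$. Let $g$
be a $3$-cycle with $gv_{i}g^{-1} = v_{i+1}$, indices being read modulo $3$.
Then $X = Ng$, the right hand side of \eqref{eqn:identity} is
$-(v_{1}+v_{2}+v_{3})$, and one can take $a = v_{2}-v_{1}$.
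\end{example}

\subsection{Quotients in which class sums are scalars}

\begin{prop}\label{prop:semisimple}
Let $K$ be a field of characteristic $p$ and let $B$ be a quotient of the
algebra $K[G]$ in which the image of every class sum lies in $K \cdot 1$.
Then $B$ is semisimple.
\end{prop}

\begin{remark}
The statement can also be deduced from \cite{DJ83}. The proof below combines
Lemma \ref{lem:identity} with the classical `shortest relation' argument by
which one shows that crossed product algebras are simple.
\end{remark}

\begin{proof}[Proof of Proposition \ref{prop:semisimple}]
We use the same letter for an element of $K[G]$ and its image in $B$. Let $J$
be the Jacobson radical of $B$ and let $D$ be the image of $K[N]$. By Maschke's
theorem $D$ is semisimple, so its nilpotent ideal $J \cap D$ is zero.

Suppose that $J \neq 0$. Since $B = \sum_{h \in P} Dh$, we can choose
\[
0 \neq x = \sum_{h \in S} d_{h}h \in J
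\qquad (S \subset P,\ d_{h} \in D)
\]
with $|S|$ minimal among all such expressions for all non-zero elements of $J$.
After multiplying on the right by an element of $P$, we may assume that
$1 \in S$. As $x \notin D$, there is some $g \in S$ with $g \neq 1$. Let $C$ be
the class sum of $g$ and let $c \in K$ be its image in $B$.

If $c \neq 0$, then $g^{-1} = c^{-1}(Cg^{-1})$ lies in $D$, because the class
of $g$ is contained in $Ng$. So does $g$, which is a power of $g^{-1}$. Thus
$d_{g}g$ can be absorbed into $d_{1}$, contrary to the minimality of $|S|$.

If $c = 0$, then Lemma \ref{lem:identity} gives $a \in \zeta(D)$ with
$a - gag^{-1} = 1$. Put
\[
y := ax - xa = \sum_{h \in S} d_{h}(a - hah^{-1})h \in J.
\]
The coefficients in this sum lie in $D$. The term with $h=1$ is zero, and the
term with $h=g$ is $d_{g}g$. Hence $y$ and $x-y$ are elements of $J$ that can
each be written with fewer than $|S|$ terms. Both are therefore zero, and so
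$x=0$, which is again a contradiction.
\end{proof}

\section{Matrix rings over commutative rings}\label{sec:matrix-rings}

Let $Z$ be a complete commutative noetherian local ring with maximal ideal
$\mathfrak{m}$. Let $\Lambda$ be a $Z$-algebra that is finitely generated as a
$Z$-module, and put $\overline{\Lambda} := \Lambda/\mathfrak{m}\Lambda$. We use
the following textbook facts on idempotents (see \cite[\S 21]{La01} for the
first two and \cite[Corollary 7.6]{Ei95} for the third).
\begin{itemize}
\item[(I1)] Orthogonal idempotents of $\overline{\Lambda}$ with sum $1$ lift to
orthogonal idempotents of $\Lambda$ with sum $1$.
\item[(I2)] If idempotents $\eps, \eps' \in \Lambda$ satisfy
$\eps\overline{\Lambda} \simeq \eps'\overline{\Lambda}$ as right modules, then
$\eps\Lambda \simeq \eps'\Lambda$.
\item[(I3)] If $\Lambda$ is commutative, then it is a direct sum of complete
noetherian local rings whose residue fields are finite extensions of
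$Z/\mathfrak{m}$.
\end{itemize}
Results such as the next one go back to G.\ Azumaya \cite{Az51}.

\begin{lemma}\label{lem:lifting}
If $Z/\mathfrak{m}$ is finite and $\overline{\Lambda}$ is semisimple, then
$\Lambda$ is a direct sum of matrix rings over commutative $Z$-algebras.
\end{lemma}

\begin{proof}
By Wedderburn's theorems, the finite semisimple ring $\overline{\Lambda}$ is a
direct sum of matrix rings over finite fields. Use (I1) to lift its diagonal
matrix units to $\eps_{1}, \ldots, \eps_{r} \in \Lambda$. Since
$\Lambda = \bigoplus_{i,j} \eps_{i}\Lambda\eps_{j}$ as a $Z$-module, the
reduction of $\eps_{i}\Lambda\eps_{j}$ modulo $\mathfrak{m}$ is
$\eps_{i}\overline{\Lambda}\eps_{j}$.

If $\eps_{i}$ and $\eps_{j}$ come from different simple components of
$\overline{\Lambda}$, then Nakayama's lemma gives
$\Hom_{\Lambda}(\eps_{j}\Lambda, \eps_{i}\Lambda) \simeq
\eps_{i}\Lambda\eps_{j} = 0$. If they come from the same component, then
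$\eps_{i}\Lambda \simeq \eps_{j}\Lambda$ by (I2). Therefore
$\Lambda \simeq \End_{\Lambda}(\bigoplus_{i} \eps_{i}\Lambda)$ is a direct sum
of matrix rings over rings of the form $\eps_{i}\Lambda\eps_{i}$. Finally,
choose $t \in \eps_{i}\Lambda\eps_{i}$ whose image generates the multiplicative
group of the finite field $\eps_{i}\overline{\Lambda}\eps_{i}$. By Nakayama's
lemma, $\eps_{i}\Lambda\eps_{i}$ is spanned over $Z$ by the powers of $t$, and
so it is commutative.
\end{proof}

\section{Nice group rings and Iwasawa algebras}\label{sec:nice}

\subsection{A central subgroup}\label{subsec:setup}
Let $G$ be a group as in case (a) or (b) of Theorem \ref{thm:main}. Then $G'$
is finite, and $G$ has an open central subgroup $\Gamma_{0}$, trivial or
isomorphic to $\Z_{p}$, such that
\begin{equation}\label{eqn:disjoint}
G' \cap \Gamma_{0} = 1.
\end{equation}
Indeed, in case (a) we take $\Gamma_{0}=1$. In case (b) we have
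$G' \subset \Delta$. Lift a topological generator of $G/\Delta$ to $G$, and let
$\Gamma$ be the pro-$p$ part of the procyclic group that the lift generates.
Then $\Gamma$ maps isomorphically onto $G/\Delta$, and we take for $\Gamma_{0}$
the kernel of the conjugation action of $\Gamma$ on the finite group $\Delta$.

Let $\mathfrak{o}$ be any complete commutative noetherian local ring of residue
characteristic $p$; such a ring is a $\Z_{p}$-algebra. The central subring
$\mathfrak{O} := \mathfrak{o}[[\Gamma_{0}]]$ of $\mathfrak{o}[[G]]$ is
isomorphic to $\mathfrak{o}$ or to the power series ring $\mathfrak{o}[[T]]$,
and every set of coset representatives for $\overline{G} := G/\Gamma_{0}$ is an
$\mathfrak{O}$-basis of $\mathfrak{o}[[G]]$. Comparing bases gives
\begin{equation}\label{eqn:base-change}
\mathfrak{o}[[G]] \simeq
\mathfrak{O} \otimes_{\Z_{p}[[\Gamma_{0}]]} \Z_{p}[[G]].
\end{equation}

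\subsection{Decomposition into matrix rings}
As in \cite[Remark 4.13]{JN13}, the main implication needs no hypothesis on the
characteristic of $\mathfrak{o}$.

\begin{prop}\label{prop:decomposition}
Let $G$ and $\mathfrak{o}$ be as in \S\ref{subsec:setup}. If $p \nmid |G'|$,
then $\mathfrak{o}[[G]]$ is a direct sum of matrix rings over commutative
rings.
\end{prop}

\begin{proof}
By \eqref{eqn:base-change} we may assume that $\mathfrak{o} = \Z_{p}$. Put
$\Lambda := \Z_{p}[[G]]$. By (I3), applied over $\mathfrak{O}$, the centre
$\zeta(\Lambda)$ is a direct sum of complete noetherian local rings with finite
residue fields of characteristic $p$. Let $Z = \zeta(\Lambda)e$ be one of them,
with identity element $e$, maximal ideal $\mathfrak{m}$ and residue field $K$.
By Lemma \ref{lem:lifting} it is enough to show that the $K$-algebra
$B := \Lambda e/\mathfrak{m}\Lambda e$ is semisimple.

The map $\Lambda \onto B$ sends $\zeta(\Lambda)$ into $K$. In particular it
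sends $\Gamma_{0}$ into $K^{\times}$, and hence to $1$, because every element
of $\Gamma_{0}$ is a $(|K|-1)$th power in $\Gamma_{0}$. Thus $B$ is a quotient
of $K[\overline{G}]$. A conjugacy class of $G$ lies in a single coset of $G'$,
so by \eqref{eqn:disjoint} it maps bijectively onto a conjugacy class of
$\overline{G}$. Every class sum of $\overline{G}$ therefore has the same image
in $B$ as a class sum of $G$. The latter is central in $\Lambda$, so this image
lies in $K$. The commutator subgroup of $\overline{G}$ is the image of $G'$ and
so has order prime to $p$. Hence $B$ is semisimple by Lemma \ref{lem:group} and
Proposition \ref{prop:semisimple}.
\end{proof}

\subsection{Generalised adjoint matrices}\label{subsec:adjoints}
We recall the definition from \cite[\S 3.6]{JN13}. Let $\Lambda$ be a Fitting
order in the algebra $A$, and let $e_{1}, \ldots, e_{t}$ be the primitive
central idempotents of $A$. For $H \in M_{b \times b}(\Lambda)$, let
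$\sum_{j=0}^{m_{i}} \alpha_{ij}Y^{j}$ be the reduced characteristic polynomial
of $He_{i}$ over the field $\zeta(Ae_{i})$. Its degree is given by
$m_{i}^{2} = b^{2}[Ae_{i} : \zeta(Ae_{i})]$. One sets
\[
\nr(H) := \sum_{i=1}^{t} (-1)^{m_{i}} \alpha_{i0}, \qquad
H^{\ast} := \sum_{i=1}^{t} (-1)^{m_{i}+1}
\sum_{j=1}^{m_{i}} \alpha_{ij} H^{j-1}.
\]
The Cayley--Hamilton theorem gives $H^{\ast}H = \nr(H) \cdot 1_{b \times b}$.

\subsection{The remaining implications}
Apart from the appeal to Proposition \ref{prop:decomposition}, the arguments in
this subsection are those of \cite{JN13}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We keep the notation of \S\ref{subsec:setup}. The ring $\mathfrak{O}$, being
$\mathfrak{o}$ or $\mathfrak{o}[[T]]$, is a Fitting domain. Let $F$ be its
field of fractions. Then $A := F \otimes_{\mathfrak{O}} \Lambda$ is a twisted
group algebra of $\overline{G}$ over $F$, and $|\overline{G}| \neq 0$ in $F$.
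Maschke's averaging argument shows that $A$ is semisimple and remains so over
every extension field of $F$. Thus $\Lambda$ is a Fitting order over
$\mathfrak{O}$.

Lemma \ref{lem:group} gives (i) $\Leftrightarrow$ (v) in case (a),
Proposition \ref{prop:decomposition} gives (i) $\Rightarrow$ (ii), and
(ii) $\Rightarrow$ (iii) holds by definition.

(iii) $\Rightarrow$ (iv). We must show that $H^{\ast}$ has entries in $\Lambda$
whenever $H$ does, and this can be checked in each direct summand. In a summand
$M_{n \times n}(R)$ with $R$ commutative, $H^{\ast}$ is the classical adjoint
of $H$ regarded as an element of $M_{nb \times nb}(R)$, so the claim holds. Now
consider a summand that is a maximal order. Since $H$ is integral over
$\mathfrak{O}$, so are the roots of its reduced characteristic polynomials, and
hence so are the $\alpha_{ij}$. Adjoining a central integral element to an
order gives an order. By maximality the summand contains the relevant
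$\alpha_{ij}$, and the claim follows from the formula for $H^{\ast}$.

(iv) $\Rightarrow$ (i). Let $H$ be the $1 \times 1$ zero matrix. Its reduced
characteristic polynomials are $Y^{m_{i}}$, so $H^{\ast}$ is the sum of the
$e_{i}$ with $m_{i}=1$, that is, with $Ae_{i}$ commutative. Since $G$ spans $A$
over $F$, these are the $e_{i}$ such that $ge_{i} = e_{i}$ for all $g \in G'$.
Their sum is the central idempotent $|G'|^{-1}\sum_{g \in G'} g$, which
therefore lies in $\Lambda$ by (iv). By \eqref{eqn:disjoint}, the elements of
$G'$ form part of an $\mathfrak{O}$-basis of $\Lambda$. Hence $|G'|$ is a unit
of $\mathfrak{O}$, and so $p \nmid |G'|$.
\end{proof}

We end with the annihilation property that motivates the theorem. It says that,
for these orders, the generators of the noncommutative Fitting invariants of a
module annihilate it without any further multiplier.

\begin{corollary}
In the situation of Theorem \ref{thm:main}, suppose that $p \nmid |G'|$. Let
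$\Lambda^{r} \stackrel{h}{\longrightarrow} \Lambda^{b} \onto M$ be a
presentation of a left $\Lambda$-module, where the $r \times b$ matrix $h$ acts
on row vectors. Then for every $b \times b$ submatrix $H$ of $h$, the element
$\nr(H)$ belongs to $\zeta(\Lambda)$ and annihilates $M$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main}, the entries of $H^{\ast}$ lie in $\Lambda$. So the
rows of $\nr(H) \cdot 1_{b \times b} = H^{\ast}H$ are left $\Lambda$-linear
combinations of rows of $h$. They therefore belong to $\Lambda^{b}$ and map to
zero in $M$. As $\nr(H)$ is central, both assertions follow.
\end{proof}

\begin{thebibliography}{AG60}

\bibitem[AG60]{AG60}
M.~Auslander and O.~Goldman, \emph{The Brauer group of a commutative ring},
Trans. Amer. Math. Soc. \textbf{97} (1960), 367--409.

\bibitem[Az51]{Az51}
G.~Azumaya, \emph{On maximally central algebras},
Nagoya Math. J. \textbf{2} (1951), 119--150.

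\bibitem[Br56]{Br56}
R.~Brauer, \emph{Zur Darstellungstheorie der Gruppen endlicher Ordnung},
Math. Z. \textbf{63} (1956), 406--444.

\bibitem[DJ83]{DJ83}
F.~R. DeMeyer and G.~J. Janusz, \emph{Group rings which are Azumaya algebras},
Trans. Amer. Math. Soc. \textbf{279} (1983), 389--395.

\bibitem[Ei95]{Ei95}
D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry},
Graduate Texts in Mathematics, vol.~150, Springer, New York, 1995.

\bibitem[JN13]{JN13}
H.~Johnston and A.~Nickel, \emph{Noncommutative Fitting invariants and improved
annihilation results}, J. Lond. Math. Soc. (2) \textbf{88} (2013), 137--160;
arXiv:1202.0711.

\bibitem[JN20]{JN20}
H.~Johnston and A.~Nickel, \emph{An unconditional proof of the abelian
equivariant Iwasawa main conjecture and applications}, arXiv:2010.03186.

\bibitem[La01]{La01}
T.~Y. Lam, \emph{A first course in noncommutative rings}, second ed.,
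Graduate Texts in Mathematics, vol.~131, Springer, New York, 2001.

\bibitem[Mc59]{Mc59}
J.~H. McKay, \emph{Another proof of Cauchy's group theorem},
Amer. Math. Monthly \textbf{66} (1959), 119.

\bibitem[Ni10]{Ni10}
A.~Nickel, \emph{Non-commutative Fitting invariants and annihilation of class
groups}, J. Algebra \textbf{323} (2010), 2756--2778.

\bibitem[Ni20]{Ni20}
A.~Nickel, \emph{Notes on noncommutative Fitting invariants} (with an appendix
by H.~Johnston and A.~Nickel), Adv. Stud. Pure Math. \textbf{86} (2020),
27--60; arXiv:1712.07368.

\bibitem[Pu88]{Pu88}
L.~Puig, \emph{Nilpotent blocks and their source algebras},
Invent. Math. \textbf{93} (1988), 77--116.

\end{thebibliography}

\end{document}
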